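# Superfluid Drag in Multicomponent Lattice Condensates: An All-Orders Solution and an Exact Inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

The superfluid drag of an $N$-component Bose-Hubbard mixture on a square lattice is determined within mean-field theory for every $N$, at every temperature, and to all orders in the inter-component interactions. We prove that the result is the large-filling, weak-coupling limit of the drag of the full model on any finite lattice. It is a sum of squares, so additional components never reverse its sign. For three components at zero temperature it takes a closed form, which replaces the known fourth-order expansion. Strengthening an interaction can reduce the drag if and only if the network of interactions is frustrated. The leading thermal correction is proportional to $-T^3$ and independent of the hopping amplitudes. A third component can cancel it, and the drag then *increases* as $T^5$. Beyond mean-field theory, we consider two equivalent components $A$ and $B$ that do not repel each other. Their drag is proved to be non-negative at all couplings, fillings, temperatures and lattice sizes, with a lower bound set by their drags with a third component.

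## I. Introduction

Ultracold atoms in optical lattices realize the Bose-Hubbard model with adjustable hopping, filling and interactions [1]. Several species can share one lattice, and the interactions between them may have either sign. With three or more species, two of them can also influence each other through the rest.

A characteristic property of such mixtures is the Andreev-Bashkin effect [2], in which a phase gradient in one superfluid drives a current in another. The sign of this drag decides whether vortices in different components repel or attract. Both signs occur in simulations of strongly correlated lattice bosons [3,4].

For two components, the mean-field drag is known at zero and finite temperature [5–10]. Strong coupling has been treated numerically [3,4,11], and exactly in the limit of a single hole [12]. For three components, Hartman, Erlandsen and Sudbø [13] computed the mean-field drag to fourth order and by numerical diagonalization, and compared it with Monte Carlo data. They discovered that a third component can weaken the drag, observed that it nevertheless stayed non-negative, and considered an exact expression unobtainable. Later simulations found a counterflow phase of three strongly interacting components [14]. To our knowledge, neither an all-orders expression for $N\ge3$ nor a result fixing the sign of the drag at arbitrary coupling has been given. This paper supplies the former in Eqs. (7) and (10), and the latter, for symmetric mixtures, in Eq. (15).

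## II. Superfluid Drag Coefficients

Consider a periodic square lattice of $N_s=L^2$ sites, with $L\ge3$ and unit spacing, and set $\hbar=k_B=1$. Component $\alpha$ has hopping amplitude $t_\alpha>0$ and a fixed number $\mathcal N_\alpha=n_\alpha N_s\geq1$ of particles. With a phase gradient $q_\alpha$ along $\hat x$, the Hamiltonian is

$$
H(q)=\sum_{\mathbf k\alpha}t_\alpha\,\eta(\mathbf k+q_\alpha\hat x)\,a^\dagger_{\mathbf k\alpha}a_{\mathbf k\alpha}+V,
\qquad
V=\frac12\sum_{i\alpha\beta}\gamma_{\alpha\beta}\,\delta n_{i\alpha}\delta n_{i\beta}.
\tag{1}
$$

Here $\eta(\mathbf k)=4-2\cos k_x-2\cos k_y$, $\delta n_{i\alpha}=a^\dagger_{i\alpha}a_{i\alpha}-n_\alpha$, and $\gamma$ is real and symmetric. At fixed particle numbers, Eq. (1) differs from the usual Bose-Hubbard Hamiltonian by a constant.

Let $\mathcal F(q)$ be the free energy per site, or the ground-state energy per site at $T=0$. The stiffness matrix and the drag density of components with masses $m_A$ and $m_B$ are

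$$
\Upsilon_{\alpha\beta}=\frac{\partial^2\mathcal F}{\partial q_\alpha\partial q_\beta}\bigg|_{q=0},
\qquad
\rho_{d,AB}=m_Am_B\Upsilon_{AB}.
\tag{2}
$$

To linear order the particle currents are $j_\alpha=\sum_\beta\Upsilon_{\alpha\beta}q_\beta$. We always take $A\ne B$, and refer to $\Upsilon_{AB}$ as the drag.

## III. Mean-Field Model

Define $U_{\alpha\beta}=\gamma_{\alpha\beta}\sqrt{n_\alpha n_\beta}$. In all mean-field statements $U$ is assumed positive definite, which is the condition for a stable mixture. The mean-field (Bogoliubov) Hamiltonian is

$$
H_{\rm MF}(q)=\sum_{\mathbf k\ne0}\Big[\sum_\alpha\xi_{\mathbf k\alpha}b^\dagger_{\mathbf k\alpha}b_{\mathbf k\alpha}
+\frac12\sum_{\alpha\beta}U_{\alpha\beta}(b^\dagger_{\mathbf k\alpha}+b_{-\mathbf k\alpha})(b_{\mathbf k\beta}+b^\dagger_{-\mathbf k\beta})\Big],
\tag{3}
$$

with $\xi_{\mathbf k\alpha}=t_\alpha[\eta(\mathbf k+q_\alpha\hat x)-\eta(q_\alpha\hat x)]$. This is the model of Ref. [13], apart from additive terms that depend on at most one $q_\alpha$ and do not affect the drag. We denote its drag by $\Upsilon^{\rm MF}_{AB}$.

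Its relation to the full model is proved in Appendix A. *Fix $L$, $T\ge0$, the hopping amplitudes and $U$. If all $n_\alpha\to\infty$ with $\gamma_{\alpha\beta}=U_{\alpha\beta}/\sqrt{n_\alpha n_\beta}$, then*

$$
\Upsilon_{AB}\longrightarrow\Upsilon^{\rm MF}_{AB}.
\tag{4}
$$

Convergence of energies in limits of this kind is well established [15,16]. Equation (4) also requires control of derivatives with respect to $q$.

## IV. Drag in $N$-Component BEC

Let $\epsilon_{\mathbf k\alpha}=t_\alpha\eta(\mathbf k)$, and introduce the real symmetric $N\times N$ matrices

$$
(M_{\mathbf k})_{\alpha\beta}=\epsilon_{\mathbf k\alpha}^2\delta_{\alpha\beta}+2\sqrt{\epsilon_{\mathbf k\alpha}\epsilon_{\mathbf k\beta}}\,U_{\alpha\beta},
\qquad
G(\mathbf k,\omega)=(\omega^2+M_{\mathbf k})^{-1}.
\tag{5}
$$

The eigenvalues of $M_{\mathbf k}$ are the squared excitation energies $\mathcal E_{\mathbf kj}^2$ at $q=0$. Appendix B shows that, up to terms which do not contribute to the drag,

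$$
\mathcal F_{\rm MF}(q)-\mathcal F_{\rm MF}(0)=\frac{T}{2N_s}\sum_\omega\sum_{\mathbf k\ne0}
\ln\frac{\det[\widetilde M_{\mathbf k}+(\omega+if_{\mathbf k})^2]}{\det[M_{\mathbf k}+\omega^2]}.
\tag{6}
$$

The frequencies are $\omega\in2\pi T\mathbb Z$, and $T\sum_\omega$ means $\int d\omega/2\pi$ at $T=0$. The matrix $f_{\mathbf k}$ is diagonal with entries $2t_\alpha\sin k_x\sin q_\alpha$. The matrix $\widetilde M_{\mathbf k}$ is even in each $q_\alpha$ and equals $M_{\mathbf k}$ at $q=0$.

Since $f_{\mathbf k}^2$ is also even in each $q_\alpha$, a term proportional to $q_Aq_B$ arises only at second order in $2i\omega f_{\mathbf k}$. That order of the logarithm is

$$
-\tfrac12\operatorname{Tr}(2i\omega\,Gf_{\mathbf k})^2=2\omega^2\sum_{\alpha\beta}G_{\alpha\beta}^2f_{\mathbf k\alpha}f_{\mathbf k\beta}.
$$

Differentiation gives the drag for any number of components,

$$
\boxed{\;\Upsilon^{\rm MF}_{AB}=\frac{8t_At_B}{N_s}\sum_{\mathbf k\ne0}\sin^2k_x\;\,T\sum_\omega\omega^2\,G_{AB}(\mathbf k,\omega)^2\;}
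\tag{7}
$$

For two components, a frequency sum of this form appears in Refs. [8,13]. Because $M_{\mathbf k}\ge c\,\eta(\mathbf k)$ for some $c>0$, the summand in $\mathbf k$ is $O(|\mathbf k|)$. Hence Eq. (7) converges to a Brillouin-zone integral as $L\to\infty$.

As a check, take $N=2$ and $T=0$, and suppress the momentum index. Then $G_{AB}=-M_{AB}/[(\omega^2+\mathcal E_1^2)(\omega^2+\mathcal E_2^2)]$, and integration gives

$$
\Upsilon^{\rm MF}_{AB}=\frac{8t_At_B}{N_s}\sum_{\mathbf k\ne0}
\frac{U_{AB}^2\,\epsilon_A\epsilon_B\sin^2k_x}{\mathcal E_1\mathcal E_2(\mathcal E_1+\mathcal E_2)^3},
\tag{8}
$$

which is the known result [6,7,13].

Every term of Eq. (7) is non-negative. Therefore *the mean-field drag is non-negative for every stable mixture, every $N$ and every $T$.* It is zero only if the rational function $G_{AB}$ vanishes identically in $\omega$ whenever $\sin k_x\ne0$. Expanding in $\omega^{-2}$ and using the Cayley-Hamilton theorem, this is equivalent to $(M_{\mathbf k}^j)_{AB}=0$ for $j=1,\dots,N-1$ at those momenta.

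For $N=3$ the condition reads $\gamma_{AB}=\gamma_{AC}\gamma_{BC}=0$. The drag is thus strictly positive whenever a chain of interactions connects $A$ to $B$. By Eq. (4), the same holds in the full model at large enough filling.

With four components, two chains can cancel exactly. Take $t_C=t_D$, $U_{CC}=U_{DD}$, $U_{AB}=U_{CD}=0$, $U_{AC}=U_{AD}$ and $U_{BC}=-U_{BD}$. The span of $|A\rangle$ and $|C\rangle+|D\rangle$ is then invariant under $M_{\mathbf k}$, so $\Upsilon^{\rm MF}_{AB}=0$ at all temperatures.

## V. Drag in Three-Component BEC

We first evaluate Eq. (7) for three components and determine when the third one weakens the drag. We then leave mean-field theory to derive an exact inequality, and finally consider the temperature dependence. Results that hold for general $N$ are stated in that form.

### A. Weak-Coupling Mean-Field Theory: Closed Form

For $N=3$, Cramer's rule gives

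$$
G_{AB}=-\frac{2\sqrt{\epsilon_A\epsilon_B}\,(U_{AB}\,\omega^2+Q)}{\prod_{j=1}^3(\omega^2+\mathcal E_j^2)},
\qquad
Q=U_{AB}\epsilon_C^2+2\epsilon_C(U_{AB}U_{CC}-U_{AC}U_{BC}).
\tag{9}
$$

Write $s_1=\mathcal E_1+\mathcal E_2+\mathcal E_3$, $s_2=\mathcal E_1\mathcal E_2+\mathcal E_1\mathcal E_3+\mathcal E_2\mathcal E_3$ and $s_3=\mathcal E_1\mathcal E_2\mathcal E_3$. At $T=0$, the integrals of Appendix C yield

$$
\boxed{\;\Upsilon^{\rm MF}_{AB}=\frac{8t_At_B}{N_s}\sum_{\mathbf k\ne0}\epsilon_A\epsilon_B\sin^2k_x\;
\frac{U_{AB}^2(s_2^2+s_1s_3)+2U_{AB}Q(s_1^2+s_2)+Q^2(1+s_1^3/s_3)}{(\mathcal E_1+\mathcal E_2)^3(\mathcal E_1+\mathcal E_3)^3(\mathcal E_2+\mathcal E_3)^3}\;}
\tag{10}
$$

This is the three-component counterpart of Eq. (8). It holds throughout the stable region, including points where branches are degenerate.

To compare with perturbation theory, let $t_\alpha$ and $U_{\alpha\alpha}$ be independent of $\alpha$. Put $\widetilde E^2=\epsilon(\epsilon+2U_{AA})$ and $\widetilde U_{\alpha\beta}=U_{\alpha\beta}\epsilon/\widetilde E$. The factor multiplying $\sin^2k_x$ in the sum expands as

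$$
\frac{\widetilde U_{AB}^2}{8\widetilde E^3}-\frac{5\widetilde U_{AB}\widetilde U_{AC}\widetilde U_{BC}}{16\widetilde E^4}+\dots,
$$

in agreement with the second and third orders of Ref. [13]. For $U_{AB}=0$ the leading term is $7\widetilde U_{AC}^2\widetilde U_{BC}^2/(32\widetilde E^5)$. This corrects the fourth-order expression in that preprint, which gives $1/8$ in place of $7/32$.

### B. Weak-Coupling Mean-Field Theory: Frustration

Regard the components as vertices of a graph, with a link wherever $\gamma_{\alpha\beta}\neq0$ for $\alpha\ne\beta$, and assume the graph is connected. Call a loop *frustrated* if it contains an odd number of repulsive links. For any $N$, $L$ and $T$, at fixed $t_\alpha$ and $U_{\alpha\alpha}$, the following alternative holds.

1. *If no loop is frustrated, every drag coefficient is a power series with non-negative coefficients in the link strengths $|U_{\mu\nu}|$. The series converges in the whole stable region, so the drag is increasing and convex in each link strength.*
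2. *If some loop is frustrated, there is an open set of link strengths in which strengthening one particular link lowers all drag coefficients.*

The argument uses the standard ideas of balance in signed graphs and of walk expansions [17]. The substitution $U_{\alpha\beta}\to\sigma_\alpha\sigma_\beta U_{\alpha\beta}$, with $\sigma_\alpha=\pm1$, changes neither $G_{AB}^2$ nor the frustration of any loop. Choose a spanning tree and use this freedom to make all its links attractive.

Without frustration, all other links are then attractive too. Thus $\omega^2+M=g^{-1}-X$, where $g$ is positive and diagonal, and $X$ has the off-diagonal entries $2\sqrt{\epsilon_\alpha\epsilon_\beta}\,|U_{\alpha\beta}|$. Since $M$ is positive definite, the largest eigenvalue of $g^{1/2}Xg^{1/2}$ is below one. By the Perron-Frobenius theorem, so is its spectral radius. Hence

$$
G_{AB}=\sum_{j\ge1}\big[(gX)^jg\big]_{AB}
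\tag{11}
$$

converges and has non-negative terms. Insertion into Eq. (7) proves the first statement.

With frustration, some link $\mu\nu$ outside the tree remains repulsive. Switch off all links outside the tree, and give the tree any nonzero strengths compatible with stability. By Eq. (11) all entries of $G$ are strictly positive, so

$$
\frac{\partial G_{AB}^2}{\partial U_{\mu\nu}}
=-4\sqrt{\epsilon_\mu\epsilon_\nu}\,G_{AB}\,(G_{A\mu}G_{\nu B}+G_{A\nu}G_{\mu B})<0
\tag{12}
$$

for every pair $A,B$. The derivative of Eq. (7) is therefore negative. By continuity it stays negative when the links outside the tree are weak but nonzero, which proves the second statement.

For three components, frustration means $\gamma_{AB}\gamma_{AC}\gamma_{BC}>0$. Fix any stable nonzero values of $\gamma_{AB}$ and $\gamma_{BC}$, and turn on $\gamma_{AC}$. For the frustrating sign the drag initially falls linearly. For the other sign it rises all the way to the stability boundary. This extends the third-order sign rule of Ref. [13] to all orders and temperatures. By Eq. (4), the reduction also occurs in the full model at large enough filling.

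### C. Beyond Weak-Coupling Mean-Field Theory: An Exact Inequality

We now return to Eq. (1) and make no approximation. Call $A$ and $B$ *equivalent* if

$$
t_A=t_B,\qquad n_A=n_B,\qquad\gamma_{AA}=\gamma_{BB},\qquad\gamma_{A\sigma}=\gamma_{B\sigma}
\tag{13}
$$

for every other component $\sigma$. The other components are arbitrary in number and in their parameters, and $\gamma_{A\sigma}$ may have either sign.

*If $A$ and $B$ are equivalent and $\gamma_{AB}\le0$, then for every $L$, every $T\ge0$ and all real numbers $c_\sigma$,*

$$
\Upsilon_{AB}-2\sum_\sigma c_\sigma\Upsilon_{A\sigma}+\sum_{\sigma\sigma'}c_\sigma c_{\sigma'}\Upsilon_{\sigma\sigma'}\ge0.
\tag{14}
$$

*The inequality is strict if $\gamma_{AB}<0$ and $T>0$. It also holds if $A$ and $B$ are both hard-core bosons with $0<n_A<1$.*

The proof, given in Appendix D, adapts Lieb's idea of reflection positivity between two species [18] to winding numbers. Setting $c_\sigma=0$ shows that the drag is non-negative. For three components, optimizing over $c_C$ gives more:

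$$
\boxed{\;\Upsilon_{AB}\ge0,\qquad\Upsilon_{AB}\,\Upsilon_{CC}\ge\Upsilon_{AC}\,\Upsilon_{BC}=\Upsilon_{AC}^2\;}
\tag{15}
$$

Two equivalent components that are dragged by a third must therefore drag each other in the forward direction, even if $\gamma_{AB}=0$ and even if $\Upsilon_{AC}$ is negative. If $q_C$ is adjusted to keep $j_C=0$, the response of $j_B$ to $q_A$ is $\Upsilon_{AB}-\Upsilon_{AC}^2/\Upsilon_{CC}$, and this too is non-negative.

Equation (15) does not follow from positivity of the matrix $\Upsilon$. That gives $(\Upsilon_{AA}+\Upsilon_{AB})\Upsilon_{CC}\ge2\Upsilon_{AC}^2$ and allows either sign of $\Upsilon_{AB}$. Since Eq. (15) holds for each $L$, it holds in any thermodynamic limit, including near Mott transitions.

The condition $\gamma_{AB}\le0$ cannot be dropped. For hard-core bosons, the transformation $a_{iB}\leftrightarrow a^\dagger_{iB}$ sends $n_B\to1-n_B$ and reverses both $\delta n_{iB}$ and $q_B$. Consider hard-core components with $t_A=t_B$, $n_A+n_B=1$ and $\gamma_{A\sigma}=-\gamma_{B\sigma}$. Applying Eq. (14) to the transformed model shows that $\Upsilon_{AB}<0$ for every $\gamma_{AB}>0$, at finite $L$ and $T>0$. In particular, for a binary hard-core mixture with equal hopping and $n_A=n_B=1/2$, the drag has exactly the sign of $-\gamma_{AB}$.

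### D. Finite-Temperature Mean-Field Results

We now take $L\to\infty$ in Eq. (7). For any $N$, Appendix E gives

$$
\Upsilon^{\rm MF}_{AB}(T)-\Upsilon^{\rm MF}_{AB}(0)=-\frac{\zeta(3)}{\pi}\,\big[(U^{-1})_{AB}\big]^2\,T^3+O(T^5).
\tag{16}
$$

The hopping amplitudes have dropped out. The coefficient is fixed by the densities and by the cross compressibility $(\gamma^{-1})_{AB}$.

For two interacting components this coefficient never vanishes, so heating initially lowers the drag. For three components it vanishes on the surface

$$
\gamma_{AB}\gamma_{CC}=\gamma_{AC}\gamma_{BC},
\tag{17}
$$

where the static interaction mediated by $C$ cancels the direct one at long wavelengths. On this surface,

$$
\Upsilon^{\rm MF}_{AB}(T)-\Upsilon^{\rm MF}_{AB}(0)=+\frac{6\zeta(5)}{\pi}\,\big[(U^{-1})_{AC}(U^{-1})_{BC}\big]^2\,T^5+O(T^7).
\tag{18}
$$

If $\gamma_{AB}\ne0$, the coefficient is strictly positive. Otherwise $A$ or $B$ would decouple in $U^{-1}$, and hence in $U$.

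*A third component can thus make the drag grow with temperature.* A stable example is $n_\alpha=n$, $\gamma_{\alpha\alpha}=\gamma_0$, $\gamma_{AC}=\gamma_{BC}=\gamma_0/2$ and $\gamma_{AB}=\gamma_0/4$. The leading increase is then $32\zeta(5)T^5/[27\pi(n\gamma_0)^4]$. By continuity, the drag exceeds its ground-state value at some $T>0$ in an open set of nearby parameters. The mechanism differs from the thermal remixing of a phase-separated mixture found in Ref. [4], since here the ground state is miscible.

## VI. Summary

The mean-field drag of a lattice mixture with any number of components is the sum of squares (7), which for three components in the ground state reduces to Eq. (10). It is never negative, and an inter-component interaction can weaken it only if the interaction network is frustrated. A third component can also reverse its temperature dependence at low $T$. For equivalent components without mutual repulsion, Eq. (15) fixes the sign and gives a lower bound in the full Bose-Hubbard model.

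The two results on the full model have different ranges. The limit (4) needs no symmetry, but it is taken at fixed $L$ and gives no error estimate at low filling. The inequality (15) holds at all sizes and fillings, but it needs the symmetry (13). Whether the large-filling and thermodynamic limits of the drag commute is not settled here.

## Appendix A: Convergence to the Mean-Field Model

At fixed particle numbers, a basis state is specified by the occupations of the modes $\mathbf k\ne0$. The Hilbert space is thereby a finite-dimensional subspace $\mathcal H_n$ of the Fock space of these modes. Subtracting $\sum_\alpha\mathcal N_\alpha t_\alpha\eta(q_\alpha\hat x)$ from $H(q)$ does not change the drag, and leaves

$$
H_n(q)=\sum_{\mathbf k\ne0,\alpha}\xi_{\mathbf k\alpha}b^\dagger_{\mathbf k\alpha}b_{\mathbf k\alpha}+V,
\qquad
V=\frac12\sum_{\mathbf k\ne0}\sum_{\alpha\beta}U_{\alpha\beta}\,\varrho^\dagger_{\mathbf k\alpha}\varrho_{\mathbf k\beta}\ge0,
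$$

where $\varrho_{\mathbf k\alpha}=\mathcal N_\alpha^{-1/2}\sum_{\mathbf p}a^\dagger_{\mathbf p\alpha}a_{\mathbf p+\mathbf k,\alpha}$.

Let $K=\sum_{\mathbf k\ne0,\alpha}\epsilon_{\mathbf k\alpha}b^\dagger_{\mathbf k\alpha}b_{\mathbf k\alpha}$. There are finitely many modes, all with $\epsilon_{\mathbf k\alpha}>0$. Hence, in a complex neighborhood of $q=0$ that is independent of the fillings,

$$
|\xi_{\mathbf k\alpha}-\epsilon_{\mathbf k\alpha}|\le c|q|\,\epsilon_{\mathbf k\alpha}\le\epsilon_{\mathbf k\alpha}/2.
\tag{A1}
$$

*Eigenvalues.* For real $q$ in this neighborhood, $H_n\geq K/2$ and $H_{\rm MF}\ge K/2$. Extend $H_n$ to the whole Fock space by setting $V=0$ on $\mathcal H_n^\perp$. The added levels tend to infinity with the fillings.

On a fixed occupation state, the terms $\mathbf p=0$ and $\mathbf p=-\mathbf k$ of $\varrho_{\mathbf k\alpha}$ tend to $b_{\mathbf k\alpha}+b^\dagger_{-\mathbf k\alpha}$, and the others are $O(\mathcal N_\alpha^{-1/2})$. Thus $H_n\psi\to H_{\rm MF}\psi$ for finite combinations $\psi$ of occupation states. These are analytic vectors of the quadratic operator $H_{\rm MF}$, so they form a core by Nelson's theorem. They also form a core for $H_n$. Convergence on a common core implies that $R_n=(H_n+1)^{-1}$ tends strongly to $R=(H_{\rm MF}+1)^{-1}$ [19].

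Let $P$ be the finite-rank projector onto $K\le\kappa$. From $R_n^2\le R_n\le(K/2+1)^{-1}$ we get $\|R_n(1-P)\|^2\le2/\kappa$, and likewise for $R$. Moreover $\|(R_n-R)P\|\to0$. As $\kappa$ is arbitrary, $R_n\to R$ in norm. Each eigenvalue of $H_n(q)$ therefore tends to the corresponding eigenvalue of $H_{\rm MF}(q)$.

*Positive temperature.* By the min-max principle, the eigenvalues are bounded below by those of $K/2$. Dominated convergence gives $Z_n(q)=\operatorname{Tr}_{\mathcal H_n}e^{-H_n(q)/T}\to Z_{\rm MF}(q)$ for real $q$.

For Hermitian matrices $Y$ and $Y'$, the Trotter formula and Hölder's inequality give $|\operatorname{Tr}e^{-Y-iY'}|\le\operatorname{Tr}e^{-Y}$. For complex $q$, Eq. (A1) then implies

$$
|Z_n(q)|\le\operatorname{Tr}e^{-K/2T}<\infty.
$$

Uniformly bounded analytic functions that converge at all real points of a polydisc centered at zero converge together with all derivatives (Vitali's theorem). Since $Z_{\rm MF}(0)>0$, Eq. (4) follows.

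*Zero temperature.* By Appendix B, $H_{\rm MF}(0)$ has a unique ground state and a gap. Draw a circle around its lowest eigenvalue with radius half the gap. For large fillings the circle encloses exactly one eigenvalue of $H_n(0)$ and stays a fixed distance from the spectrum.

Since $K\le H_n(0)$, the norm of $K^{1/2}(H_n(0)-z)^{-1}K^{1/2}$ is uniformly bounded on the circle. By Eq. (A1), the Neumann series for $(H_n(q)-z)^{-1}$ converges in a polydisc independent of the fillings. The enclosed eigenvalue is analytic and uniformly bounded there. For small real $q$ it is the lowest eigenvalue, because $H_n(q)$ lies between $(1\mp c|q|)H_n(0)$. Vitali's theorem again gives Eq. (4).

## Appendix B: Diagonalization and Free Energy

Write $\xi_{\pm\mathbf k\alpha}=\tilde\epsilon_{\mathbf k\alpha}\pm f_{\mathbf k\alpha}$, where

$$
\tilde\epsilon_{\mathbf k\alpha}=2t_\alpha\big[(1-\cos k_x)\cos q_\alpha+1-\cos k_y\big].
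$$

With $\Psi_{\mathbf k}=(b_{\mathbf k},b^\dagger_{-\mathbf k})^{\rm T}$, Eq. (3) becomes

$$
H_{\rm MF}=\frac12\sum_{\mathbf k\ne0}\Psi_{\mathbf k}^\dagger\mathcal A_{\mathbf k}\Psi_{\mathbf k}-\frac12\sum_{\mathbf k\ne0,\alpha}\tilde\epsilon_{\mathbf k\alpha},
\qquad
\mathcal A_{\mathbf k}=\begin{pmatrix}\tilde\epsilon+f+U&U\\U&\tilde\epsilon-f+U\end{pmatrix}.
$$

The last sum does not contribute to the drag. For small real $q$, $\mathcal A_{\mathbf k}$ is positive definite. A Bogoliubov transformation then turns the first sum into oscillators with frequencies $\Omega_{\mathbf kj}>0$, where $\Omega_{\mathbf kj}$ and $-\Omega_{-\mathbf kj}$ are the eigenvalues of $\mathcal J\mathcal A_{\mathbf k}$ and $\mathcal J={\rm diag}(1_N,-1_N)$ [20]. It follows that

$$
\prod_{\mathbf k\ne0}\det(\mathcal A_{\mathbf k}-i\omega\mathcal J)=\prod_{\mathbf k\ne0,\,j}(\omega^2+\Omega_{\mathbf kj}^2).
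\tag{B1}
$$

Rotating to the sum and difference of the two blocks and taking a Schur complement gives

$$
\det(\mathcal A_{\mathbf k}-i\omega\mathcal J)
=\det\begin{pmatrix}\tilde\epsilon+2U&f-i\omega\\f-i\omega&\tilde\epsilon\end{pmatrix}
=\det\big[\widetilde M_{\mathbf k}+(\omega+if)^2\big],
\tag{B2}
$$

with $\widetilde M_{\mathbf k}=\tilde\epsilon^{\,2}+2\tilde\epsilon^{1/2}U\tilde\epsilon^{1/2}$.

An oscillator has free energy $T\ln[2\sinh(\Omega/2T)]$. The product formula for $\sinh$ gives

$$
T\ln\frac{\sinh(\Omega/2T)}{\sinh(\mathcal E/2T)}=\frac T2\sum_\omega\ln\frac{\omega^2+\Omega^2}{\omega^2+\mathcal E^2},
$$

and at $T=0$ the corresponding integral equals $(\Omega-\mathcal E)/2$. Together with Eqs. (B1) and (B2), this proves Eq. (6).

The product (B1) is a monic polynomial in $\omega^2$, has no real zeros in $\omega$, and has coefficients analytic in $q$. After summation over $\mathbf k$, the terms of Eq. (6) and their $q$-derivatives are therefore uniformly $O(\omega^{-2})$. This justifies differentiating term by term.

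## Appendix C: Frequency Integrals

Let

$$
p(\omega)=\prod_{j=1}^3(\omega^2+\mathcal E_j^2)=\omega^6+p_1\omega^4+p_2\omega^2+p_3,
$$

so that $p_1=s_1^2-2s_2$, $p_2=s_2^2-2s_1s_3$ and $p_3=s_3^2$. Put $\Delta=\prod_{i<j}(\mathcal E_i+\mathcal E_j)=s_1s_2-s_3$. For distinct energies, partial fractions give

$$
\int\frac{d\omega}{2\pi}\frac{\omega^2}{p(\omega)}=-\frac12\sum_i\frac{\mathcal E_i}{\prod_{j\ne i}(\mathcal E_i^2-\mathcal E_j^2)}=\frac1{2\Delta}.
\tag{C1}
$$

Inverting the differentials of the $p_j$, we find

$$
ds_3=\frac{dp_3}{2s_3},\qquad
ds_2=s_1\,ds_1-\frac{dp_1}2,\qquad
ds_1=\frac{s_2\,dp_1+dp_2+(s_1/s_3)\,dp_3}{2\Delta}.
$$

Consequently,

$$
2\Delta\,d\Delta=(s_2^2+s_1s_3)\,dp_1+(s_1^2+s_2)\,dp_2+(1+s_1^3/s_3)\,dp_3.
$$

Differentiating Eq. (C1) with respect to $p_1$, $p_2$ and $p_3$ now gives

$$
\int\frac{d\omega}{2\pi}\frac{(\omega^6,\ \omega^4,\ \omega^2)}{p(\omega)^2}
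=\frac{(s_2^2+s_1s_3,\ \ s_1^2+s_2,\ \ 1+s_1^3/s_3)}{4\Delta^3}.
$$

These identities extend to coinciding energies by continuity. With Eqs. (7) and (9) they give Eq. (10).

## Appendix D: Worldline Proof of the Inequality

Let $T>0$, and expand $\operatorname{Tr}e^{-H(q)/T}$ in the hopping terms in the site-occupation basis. Up to a constant factor,

$$
Z(q)=\int\prod_\alpha d\mu_\alpha(w_\alpha)\;e^{iL\sum_\alpha q_\alpha W(w_\alpha)}\,\exp\Big[-\int_0^{1/T}V(\tau)\,d\tau\Big].
$$

Here $w_\alpha$ is a periodic, piecewise constant history of the occupations of component $\alpha$. The measure $\mu_\alpha$ is the product of the positive hopping amplitudes and the Lebesgue measure of the hopping times. The winding number $W$ is the net number of hops along $\hat x$ divided by $L$. For $L\ge3$ it is determined by the history.

The occupations are bounded, and histories with $r$ hops have total weight $O(c^r/r!)$. All integrals below therefore converge absolutely. Reflection symmetry gives $\langle W_\alpha\rangle=0$, and we recover the winding-number formula [4,21]

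$$
\Upsilon_{\alpha\beta}=T\langle W_\alpha W_\beta\rangle.
\tag{D1}
$$

Fix the histories of all components $\sigma\ne A,B$. Write $x=(i,\tau)$ and $\int dx=\sum_i\int_0^{1/T}d\tau$, and define the positive measure

$$
d\nu(w)=d\mu_A(w)\exp\Big\{-\int dx\,\Big[\tfrac12\gamma_{AA}\,\delta n_w(x)^2+\sum_\sigma\gamma_{A\sigma}\,\delta n_w(x)\,\delta n_\sigma(x)\Big]\Big\}.
$$

By Eq. (13), the same measure describes $B$. Let $\Phi(w)=W(w)-\sum_\sigma c_\sigma W_\sigma$. Up to a positive normalization, the conditional average of $\Phi(w_A)\Phi(w_B)$ is

$$
\begin{aligned}
&\iint d\nu(w)\,d\nu(w')\,\Phi(w)\Phi(w')\exp\Big[|\gamma_{AB}|\int dx\,\delta n_w(x)\,\delta n_{w'}(x)\Big]\\
&\qquad=\sum_{r=0}^\infty\frac{|\gamma_{AB}|^r}{r!}\int dx_1\cdots dx_r\Big[\int d\nu(w)\,\Phi(w)\prod_{l=1}^r\delta n_w(x_l)\Big]^2\ge0.
\end{aligned}
\tag{D2}
$$

Average over the fixed histories, whose weights are positive. Using Eq. (D1) and $\Upsilon_{A\sigma}=\Upsilon_{B\sigma}$, we obtain Eq. (14).

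For strictness, suppose that $\gamma_{AB}<0$ and that Eq. (D2) vanishes. Then every square vanishes for almost all $x_1,\dots,x_r$. Hence $\Phi$ is orthogonal in $L^2(\nu)$ to all polynomials in the variables $\int_I\delta n_w(i,\tau)\,d\tau$, where $I$ runs over intervals with rational endpoints. These countably many bounded variables determine the history, so the polynomials are dense in $L^2(\nu)$. Thus $\Phi=0$ almost everywhere, and $W$ is almost everywhere constant.

However, both $W=0$ and $W=1$ have positive weight. The first is realized by a static history, and the second by carrying one particle around a row. This contradiction proves strictness.

A hard-core constraint on $A$ and $B$ only restricts $\mu_A=\mu_B$. In that case $W=1$ is obtained from a partly filled row by advancing each particle to the initial position of the next.

Finally, the ground state of the finite matrix $H(0)$ is unique by the Perron-Frobenius theorem. Hence $\Upsilon(T)\to\Upsilon(0)$ as $T\to0$, and Eq. (14) also holds at $T=0$.

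## Appendix E: Low-Temperature Expansion

Let $\phi(x)=\sqrt x/(e^{\sqrt x/T}-1)$. From $T\sum_\omega(\omega^2+x)^{-1}=\coth(\sqrt x/2T)/(2\sqrt x)$ it follows that

$$
\Big(T\sum_\omega-\int\frac{d\omega}{2\pi}\Big)\frac{\omega^2}{(\omega^2+x)(\omega^2+y)}=\frac{\phi(x)-\phi(y)}{x-y}.
$$

The same divided difference gives the first-order change of a function of a symmetric matrix. Inserting the spectral decomposition of $M$, the thermal part of $T\sum_\omega\omega^2G_{AB}^2$ is therefore $\partial_s[\phi(M+s\Pi_B)]_{AA}$ at $s=0$, where $\Pi_B=|B\rangle\langle B|$.

With $t={\rm diag}(t_\alpha)$, define

$$
\Lambda_r=2t^{1/2}Ut^{1/2}+rt^2,\qquad
S(\eta,r)=\partial_s\big[\phi\big(\eta(\Lambda_r+s\Pi_B)\big)\big]_{AA}\Big|_{s=0}.
$$

Since $M_{\mathbf k}=\eta\Lambda_\eta$ with $\eta=\eta(\mathbf k)$, the thermal change of the drag is

$$
\delta\Upsilon=8t_At_B\int_0^8d\eta\,\frac{h(\eta)}{\eta}\,S(\eta,\eta),
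\qquad
h(\eta)=\int\frac{d^2k}{(2\pi)^2}\sin^2k_x\,\delta\big(\eta-\eta(\mathbf k)\big).
$$

Near the band bottom, $h(\eta)=(\eta/8\pi)[1+h_1\eta+O(\eta^2)]$. The value of $h_1$ will not be needed.

Represent the matrix function by a Cauchy integral on a fixed contour in the right half-plane that encloses the spectra of all $\Lambda_r$, $0\le r\le8$. This bounds $S$ and its first two $r$-derivatives by a constant times $Te^{-c\sqrt\eta/T}$. Values of $\eta$ away from zero thus contribute exponentially little, and Taylor expansion gives

$$
\delta\Upsilon=\frac{t_At_B}{\pi}\int_0^\infty d\eta\,\big[S+h_1\eta S+\eta\,\partial_rS\big]_{r=0}+O(T^7).
\tag{E1}
$$

For any positive definite $\Lambda$,

$$
\int_0^\infty d\eta\,\phi(\eta\Lambda)=4\zeta(3)T^3\Lambda^{-1},\qquad
\int_0^\infty d\eta\,\eta\,\phi(\eta\Lambda)=48\zeta(5)T^5\Lambda^{-2}.
$$

Differentiating in the direction $\Pi_B$, we obtain

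$$
\int_0^\infty S\,d\eta=-4\zeta(3)T^3\big[(\Lambda_r^{-1})_{AB}\big]^2,\qquad
\int_0^\infty\eta S\,d\eta=-96\zeta(5)T^5(\Lambda_r^{-1})_{AB}(\Lambda_r^{-2})_{AB}.
$$

Since $(\Lambda_0^{-1})_{\alpha\beta}=(U^{-1})_{\alpha\beta}/(2\sqrt{t_\alpha t_\beta})$, the first term of Eq. (E1) gives Eq. (16).

If $(U^{-1})_{AB}=0$, the first two terms of Eq. (E1) vanish. Using $\partial_r\Lambda_r^{-1}=-\Lambda_r^{-1}t^2\Lambda_r^{-1}$, the third gives

$$
\delta\Upsilon=\frac{96\zeta(5)}{\pi}\,t_At_B\,(\Lambda_0^{-1}t^2\Lambda_0^{-1})_{AB}\,(\Lambda_0^{-2})_{AB}\,T^5+O(T^7).
$$

For three components, only the intermediate index $C$ contributes to the two matrix elements. Their product is $[(U^{-1})_{AC}(U^{-1})_{BC}]^2/(16t_At_B)$, which proves Eq. (18).
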